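# Bounded, continuous and unbounded minimizers of non-local interaction energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carazzato and Pratelli proved that minimizers of $\iint W(x-y)\,d\mu\,d\mu$ are bounded when $W$ is radial and subharmonic near the origin, under extra assumptions such as convexity of the support or radiality of the measure. We remove these assumptions. For a larger class of kernels, not necessarily radial, every compactly supported local minimizer has a density with an explicit, sharp bound. For super-Newtonian kernels satisfying a mild scaling condition, we also prove a global modulus of continuity. Conversely, for $|x|^{-\alpha}+|x|^\beta$ with $0<\alpha<N-2$ and any $\beta>0$, we prove that no minimizer is bounded.

## 1. Introduction

Let $W:\mathbb R^N\to[0,\infty]$ be even, lower semicontinuous and locally integrable. For a probability measure $\mu$, set
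$$\mathcal E(\mu)=\iint W(x-y)\,d\mu(x)\,d\mu(y),\qquad \psi=W*\mu,\qquad S=\operatorname{supp}\mu .$$
We call $\mu$ an **equilibrium** if $S$ is compact and there is $\varepsilon>0$ such that
$$\psi(x)\le\psi(y)\qquad\text{for every }x\in S\text{ and a.e. }y\in B_\varepsilon(x).\tag{1}$$
Since $\psi\in L^1_{\rm loc}$, this implies that $\psi$ is finite on $S$. The following measures are known to be equilibria.

* Compactly supported local minimizers for the $\infty$-Wasserstein distance ([2, Proposition 1], [6, Remark 2.3]).
* Global minimizers when $W\to\infty$ at infinity, and also minimizers among radial measures if in addition $W$ is radial. These exist, and their supports have diameter bounded in terms of $W$ ([5, Theorem A, Proposition 3.2, Remark 3.3]).

### Previous results

Carrillo, Delgadino and Mellet [6] treat $N\ge2$ and $W=V_s+W_a$. Here $V_s$ is the fundamental solution of $(-\Delta)^s$, $0<s\le1$, and among other conditions $(-\Delta)^sW_a\in L^p_{\rm loc}$ with $p>N/2s$. Using the regularity theory of obstacle problems, they prove that compactly supported local minimizers are bounded, and Hölder continuous if $s<1$. The singular part of the kernel must therefore be exactly a Riesz or Newtonian kernel.

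Carazzato and Pratelli [5] allow general singularities. (We quote the arXiv version.) They assume:

**(H)** $W(x)=g(|x|)$ is $C^2$ away from $0$, and $g(0)=g(0+)$. For some $r>0$, $W$ is subharmonic in $B_r\setminus\{0\}$ and $g$ is nonincreasing and convex on $(0,r)$.

If also $g(t)\to\infty$ as $t\to\infty$, their main result, Theorem B, gives an $L^\infty$ bound in three cases:

1. for minimizers with *convex support*, if $\limsup_{t\to0}t^N|g'(t)|>0$;
2. for minimizers *among radial measures*, under the same growth condition, if $W$ is subharmonic on all of $\mathbb R^N\setminus\{0\}$ and strictly so near $0$;
3. for *at least one* minimizer among radial measures, if $W$ is subharmonic on $\mathbb R^N\setminus\{0\}$.

When $N=1$, radiality of the measures is not needed. See also [12] for one-dimensional regularity results. For anisotropic kernels, explicit minimizers are known under quadratic confinement [9]. Bullion-Gauthier and Xiao [3] recently proved $L^2$ regularity for anisotropic kernels of Coulomb homogeneity with positive Fourier transform, a class different from ours.

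### New results

Our standing assumption is the following.

**(W1)** $W$ is even, locally integrable, continuous as a map into $[0,\infty]$, and finite and $C^2$ on $\mathbb R^N\setminus\{0\}$. If $W(0)=\infty$, there are $A,r_0>0$ such that $W(y)\le A\,W(x)$ for $|x|\le|y|\le r_0$.

Let $\nu=\Delta W$ on $\mathbb R^N\setminus\{0\}$, and define the *repulsive flux*
$$\Phi(t)=-\int_{\partial B_t}\partial_rW\,d\mathcal H^{N-1}.$$
By the divergence theorem,
$$\Phi(t)=\Phi(D)+\int_{t<|z|<D}\nu\qquad(0<t<D).\tag{2}$$
If the negative part $\nu_-$ is integrable near $0$, then $\Phi_0=\lim_{t\to0}\Phi(t)$ exists in $(-\infty,\infty]$.

**Theorem 1 (boundedness).** *Assume (W1), $\nu_-\in L^1(B_1)$ and $\Phi_0>0$. Then every equilibrium has a bounded density $\rho$. More precisely, let $D>\operatorname{diam}S$ and*
$$\kappa(\lambda)=\Phi(D)+\int_{B_D}\min\{\nu,\lambda\}.$$
*Then $\kappa(\lambda)\uparrow\Phi_0$ as $\lambda\to\infty$, and*
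$$\|\rho\|_\infty\le\frac{\lambda}{\kappa(\lambda)}\qquad\text{whenever }\lambda>0\text{ and }\kappa(\lambda)>0.\tag{3}$$
*If $\Phi_0<\infty$, then moreover $\Phi_0\,\rho=\mathbf 1_S\cdot(\nu*\rho)$ a.e.*

**Corollary 2.** *Assume (H). All equilibria have bounded densities if and only if $g$ is not constant near $0$. In that case, if $g\to\infty$ at infinity, there is $M(g,N)$ such that $\|\mu\|_{L^\infty}\le M$ for every minimizer, among all probability measures or among radial ones.*

*Proof.* Condition (H) implies (W1). It also implies that $\nu\ge0$ near $0$, and that $\Phi$ is nonnegative and nonincreasing on $(0,r)$. So $\Phi_0>0$ unless $g$ is constant on $(0,r)$, and in that case a Dirac mass is an equilibrium. For minimizers, $D$ can be chosen in terms of $g$ and $N$. ∎

This contains all three cases of [5, Theorem B]. Indeed, a kernel constant near $0$ is allowed there only in case 3. It is then nondecreasing, and the uniform measure on a small ball is a minimizer. Thus convexity of the support, radiality, global subharmonicity and the growth condition are all unnecessary.

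**Theorem 3 (continuity).** *Assume (W1). Suppose there are $\Lambda\ge1$, $r_0>0$ and a continuous nonincreasing function $j:(0,r_0]\to(0,\infty)$ such that*
$$j(|z|)\le\nu(z)\le\Lambda j(|z|),\qquad \int_{B_r}|z|^2j(|z|)\,dz\le\Lambda r^{N+2}j(r)\tag{4}$$
*for $0<|z|\le r_0$ and $0<r\le r_0$. Suppose also that $\Phi_0=\infty$. Then every equilibrium has a density $\rho$ that is continuous on $\mathbb R^N$. For small $|x-y|$,*
$$|\rho(x)-\rho(y)|\le K\,\Phi(|x-y|)^{-\gamma},$$
*where $\gamma=\gamma(N,\Lambda)>0$ and $K=K(W,\mu)$.*

Theorem 3 applies, for example, to the following singularities, which lie outside the scope of [6].

* Anisotropic Riesz kernels $a(x/|x|)|x|^{-\alpha}$ with $(N-2)_+<\alpha<N$, where $a>0$ is even and $C^2$, and $\Delta_{\mathbb S^{N-1}}a+\alpha(\alpha+2-N)a>0$. The density is Hölder continuous.
* The kernels $|x|^{2-N}\log^p(1/|x|)$ with $N\ge3$ and $p>0$. The density has a logarithmic modulus of continuity.

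Now consider the model kernels, with coefficients normalized by scaling:
$$W_{\alpha,\beta}(x)=\frac{|x|^{-\alpha}}{\alpha}+\frac{|x|^\beta}{\beta},\qquad 0<\alpha<N,\quad\beta>0 .$$

**Theorem 4 (unboundedness).** *If $0<\alpha<N-2$ and $\beta>0$, no equilibrium of $W_{\alpha,\beta}$ has a bounded density.*

To our knowledge, this was known only in special parameter ranges, such as those where the minimizer is explicit [7, 10]. Theorems 1, 3 and 4 give the following classification, for all $\beta>0$ and all equilibria of $W_{\alpha,\beta}$. For local minimizers with $N\ge2$, the first two rows go back to [6].

| Repulsion | Equilibrium |
|---|---|
| $\alpha>N-2$ | Hölder continuous density |
| $\alpha=N-2$ | density between two positive constants on $S$ |
| $\alpha<N-2$ | no bounded density |

Frank and Lieb [8] minimized $\mathcal E$ over densities $0\le f\le1$ of given mass $M$. For $N=3$ and $\alpha=1$ they found a "liquid phase" at small mass, in which $|\{f=1\}|=0$. Below the Newtonian exponent this phase never occurs.

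**Corollary 5.** *Let $W=W_{\alpha,\beta}$ with $\alpha<N-2$. For every $M>0$, every minimizer $f$ of the constrained problem satisfies $|\{f=1\}|>0$.*

*Proof.* The first variation gives a constant $\ell$ with $W*f\le\ell$ a.e. on $\{f>0\}$ and $W*f\ge\ell$ a.e. on $\{f<1\}$. Since $W*f\to\infty$ at infinity, $f$ has compact support, so $W*f$ is continuous. If $|\{f=1\}|=0$, then $f/M$ is a bounded equilibrium, contrary to Theorem 4. ∎

### Sharpness of Theorem 1

*The bound (3) is attained.* Take $W_{\alpha,\beta}$ with $N\ge2$, $\alpha\ge N-2$ and $\beta\le2$. Then $\nu$ is radially nonincreasing and equals $\alpha+\beta$ on $\partial B_1$, and $\Phi(1)=0$. With $\lambda=\alpha+\beta$ and $D>1$, (3) becomes
$$\|\rho\|_\infty\le 1/|B_1| .$$
For $\alpha=N-2$ and $\beta=2$, the last formula of Theorem 1 gives $\rho=\mathbf 1_S/|B_1|$.

*The condition $\nu_-\in L^1$ cannot be relaxed to weak $L^1$.* In the plane, let $W=-\log|x|+x_1^2/|x|^2+|x|^2/2$. This kernel satisfies (W1), $\Phi(t)\to2\pi$, and $|\nu|\le2+2|x|^{-2}$. Yet by the theorem of Mora, Rondi and Scardia [13], its minimizer is supported on a segment.

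### Method

The distribution $-\Delta W$ acts by convolution as a Lévy operator $L$ plus lower-order terms. We prove an inequality of Lewy–Stampacchia type, $(L+\kappa)\mu\le\lambda$, which holds across $\partial S$. We then apply the maximum principle to $\mu$ itself, so the operator inverse to $W*$ is never used.

The idea of using subharmonicity at a maximum point of the mollified measure comes from [5], where it is applied in the interior of $S$. The sign of $\Delta\psi$ on $S$ was exploited in [2]. Other borrowed ideas are credited where they appear.

## 2. Proof of Theorem 1

Let $\mu$ be an equilibrium. Fix $D>\operatorname{diam}S$ and put
$$\mathcal U=\{x:\operatorname{dist}(x,S)<D-\operatorname{diam}S\}.$$
Consider any splitting $\nu\mathbf 1_{B_D}=k+m$ into even Borel functions vanishing outside $B_D$, with $k\ge0$ and $m\in L^1$. Set
$$\kappa=\Phi(D)+\int m,\qquad Lf(x)=\frac12\int\big(2f(x)-f(x+z)-f(x-z)\big)k(z)\,dz .$$

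**Lemma 6.** *We have $\int|z|^2k<\infty$. Hence $L$ maps $C_c^\infty$ to itself and acts on distributions by duality. Moreover,*
$$(L+\kappa)\mu=m*\mu-\Delta\psi\qquad\text{in }\mathcal D'(\mathcal U).\tag{5}$$

*Proof.* Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For even $\zeta\in C_c^\infty(B_D)$ and small $\delta>0$, put
$$\zeta_\delta=\zeta-(\zeta-\zeta(0))\chi(\cdot/\delta).$$
This function equals $\zeta(0)$ on $B_\delta$ and $\zeta$ outside $B_{2\delta}$. Since $\zeta(z)-\zeta(0)=O(|z|^2)$, the functions $\Delta\zeta_\delta$ are uniformly bounded. Thus $\int W\Delta\zeta_\delta\to\int W\Delta\zeta$ as $\delta\to0$. By Green's formula and (2),
$$\int W\Delta\zeta_\delta=\int_{|z|>\delta}\nu\zeta_\delta-\Phi(\delta)\zeta(0)=\int_{B_D}\nu\,(\zeta-\zeta(0))\,(1-\chi(\cdot/\delta))-\Phi(D)\zeta(0).$$

First take $\zeta\ge0$ equal to $|z|^2$ near $0$. Fatou's lemma and $\nu_-\in L^1(B_D)$ give $\int_{B_D}|z|^2|\nu|<\infty$. For general even $\zeta$, dominated convergence then gives
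$$\int W\Delta\zeta=-L\zeta(0)-\kappa\zeta(0)+\int m\zeta .$$
Both sides vanish for odd $\zeta$, so this holds for all $\zeta\in C_c^\infty(B_D)$.

If $\zeta\in C_c^\infty(\mathcal U)$ and $y\in S$, the identity applies to $\zeta(y+\cdot)$. Integrating against $d\mu(y)$ gives (5). ∎

We do not yet know that $\psi$ is continuous. The next lemma is a substitute. It is the classical argument behind the continuity principle and Ugaheri's maximum principle; compare [1, §2.6].

**Lemma 7.** *There are compact sets $F_n\subset S$ with $\mu(S\setminus F_n)\to0$ such that $W*(\mu|_{F_n})$ is finite and continuous on $\mathbb R^N$.*

*Proof.* If $W(0)<\infty$, take $F_n=S$. Otherwise $\mu$ has no atoms, because $\psi$ is finite on $S$. Hence, for every $x\in S$,
$$e_\delta(x):=\int_{|y-x|\le\delta}W(x-y)\,d\mu(y)\downarrow0\qquad\text{as }\delta\downarrow0 .$$
By Egorov's theorem, the convergence is uniform on a compact set $F=F_n\subset S$ with $\mu(S\setminus F)<1/n$.

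Given $x\in\mathbb R^N$, cover $\mathbb R^N$ by $C_N$ closed cones with vertex $x$, such that any two rays of one cone form an angle at most $\pi/3$. If such a cone $\Gamma$ meets $F$, let $z$ be a point of $F\cap\Gamma$ nearest to $x$. For $y\in F\cap\Gamma$,
$$|y-z|^2\le|y-x|^2+|z-x|^2-|y-x||z-x|\le|y-x|^2 .$$
By (W1), for $\delta\le r_0$ we get
$$\int_{F\cap\{|y-x|\le\delta\}}W(x-y)\,d\mu(y)\le C_NA\sup_Fe_\delta .$$
So $W*(\mu|_F)$ is the uniform limit of the continuous functions $\big(W(1-\chi(\cdot/\delta))\big)*(\mu|_F)$. ∎

**Lemma 8.** *We have $\Delta\psi\ge-(m*\mu)_-$ in $\mathcal D'(\mathcal U)$.*

*Proof.* The claim is local. In $\mathcal U\setminus S$ we have $\Delta\psi=\nu*\mu\ge m*\mu$.

Let $B\subset\mathcal U$ be a ball centred on $S$ with radius at most $\varepsilon/2$, and put $\ell=\operatorname{ess\,inf}_B\psi$. By (1), $\psi\le\ell$ at every point of $S\cap B$.

Let $\mu_n=\mu|_{F_n}$ and $\psi_n=W*\mu_n\le\psi$. The set $B\cap\{\psi_n>\ell\}$ is open and disjoint from $S$. On this set $\psi_n$ is $C^2$, and $\Delta\psi_n=\nu*\mu_n\ge m*\mu_n$.

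We now argue as in Kato's inequality. Let $\theta$ be smooth and convex, with $0\le\theta'\le1$, and vanishing in a neighbourhood of $(-\infty,\ell]$. Then $\theta(\psi_n)\in C^2(B)$ and
$$\Delta\,\theta(\psi_n)\ge-(m*\mu_n)_-\qquad\text{a.e. in }B.$$
Let $\theta(t)\to(t-\ell)_+$ uniformly, and then let $n\to\infty$. Since $\psi_n\to\psi$ and $m*\mu_n\to m*\mu$ in $L^1(B)$, we obtain
$$\Delta(\psi-\ell)_+\ge-(m*\mu)_-\qquad\text{in }\mathcal D'(B).$$
Finally, $(\psi-\ell)_+=\psi-\ell$ a.e. in $B$. ∎

*Proof of Theorem 1.* Monotone convergence and (2) give $\kappa(\lambda)\uparrow\Phi_0$. Choose the splitting
$$m=\min\{\nu,\lambda\}\mathbf 1_{B_D},\qquad k=(\nu-\lambda)_+\mathbf 1_{B_D},$$
so that $\kappa=\kappa(\lambda)$. By Lemmas 6 and 8,
$$(L+\kappa)\mu\le(m*\mu)_+\le\lambda\qquad\text{in }\mathcal U .$$
If $0\le\zeta\in C_c^\infty(\mathbb R^N\setminus S)$, then $(L+\kappa)\zeta\le0$ on $S$. Hence $(L+\kappa)\mu\le0$ in $\mathbb R^N\setminus S$. A partition of unity now gives
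$$(L+\kappa)\mu\le\lambda\qquad\text{in }\mathcal D'(\mathbb R^N).$$

Every mollification $\mu^h\in C_c^\infty$ of $\mu$ satisfies this inequality pointwise. At a maximum point of $\mu^h$ we have $L\mu^h\ge0$. Therefore $\kappa\max\mu^h\le\lambda$. Letting $h\to0$ proves (3).

Since $\rho$ is bounded and compactly supported, $\psi$ is continuous. So (1) gives, for every $x_0\in S$,
$$\psi\ge\psi(x_0)\ \text{ in }B_\varepsilon(x_0),\qquad\psi=\psi(x_0)\ \text{ on }S\cap B_\varepsilon(x_0).\tag{6}$$

If $\Phi_0<\infty$, then $\nu\in L^1(B_D)$, and we may take $k=0$ in Lemma 6. This gives $\Delta\psi=\nu*\rho-\Phi_0\rho\in L^\infty(\mathcal U)$, so $\psi\in W^{2,2}_{\rm loc}(\mathcal U)$. The Laplacian of such a function vanishes a.e. on each of its level sets. By (6), $\Delta\psi=0$ a.e. on $S$, which is the last assertion. ∎

## 3. Proof of Theorem 3

By Theorem 1, $\rho$ is bounded. In this section, $c$ and $C$ denote positive constants depending only on $N$ and $\Lambda$. Constants denoted by $K$ may also depend on $W$ and $\mu$, but not on the centre or the scale under consideration.

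### Setup

Restricting the integral in (4) to $B_{r/2}$ gives the doubling property $j(r/2)\le Cj(r)$. Extend $j$ as a constant beyond $r_0$, so that doubling holds for all $r>0$.

Fix $R=\frac15\min\{r_0,\varepsilon,1\}$. We use Section 2 with $D=\operatorname{diam}S+1$ and $k=\nu\mathbf 1_{B_{2R}}$. The corresponding function $m$ is bounded.

Take any point of $S$ as the origin, and put
$$u=\psi-\psi(0),\qquad\Omega=\{x\in B_{5R}:u(x)>0\}.$$
By (6), $u\ge0$ in $B_{5R}$ and $\Omega\cap S=\emptyset$. Lemmas 6 and 8 give
$$\Delta u\ge-K,\qquad|\Delta u+L\rho|\le K\qquad\text{in }\mathcal D'(B_{5R}).\tag{7}$$
In particular, $L\rho\le K$ in $B_{5R}$. Also $|L\rho|\le K$ in any ball of $B_{5R}$ that is disjoint from $\Omega$.

For $0<r\le R$, define
$$j_r(y)=j(\max\{|y|,r\}),\qquad\Psi(r)=\int_{B_R}j_r,\qquad H(r)=\int_{B_R}\rho\,j_r .$$
Both $\Psi$ and $H$ are continuous and nonincreasing, and $\Psi(r/2)\le C\Psi(r)$. By (2), $\Phi(r)\le\Phi(R)+\Lambda\Psi(r)$. Thus $\Psi(0+)=\infty$, and $\Phi(r)\le2\Lambda\Psi(r)$ for small $r$. Doubling also gives
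$$k(x-y)\ge c\,j_r(y)\qquad(x\in B_r,\ y\in B_R,\ x\neq y).\tag{8}$$

For a fixed function $0\le\eta\in C_c^\infty(B_4)$, write $\eta_r=\eta(\cdot/r)$. Then
$$-Cr^Nj_r(y)\le L\eta_r(y)\le C\Psi(r)\qquad(y\in\mathbb R^N).\tag{9}$$
Here $C$ also depends on $\eta$, which will be chosen depending only on $N$.

To prove (9), split the integral defining $L$ at $|z|=r$. By (4), the part $|z|<r$ is at most $Cr^Nj(r)$ in absolute value, and it vanishes if $|y|\ge5r$. The other part equals
$$\eta_r(y)\int_{|z|\ge r}k-\int_{|z|\ge r}\eta_r(y+z)k(z)\,dz .$$
The first term lies between $0$ and $C\Psi(r)$. In the second integral, $|z|\ge\frac15\max\{|y|,r\}$ wherever the integrand is nonzero. So that integral lies between $0$ and $Cr^Nj_r(y)$. This proves (9).

### A density estimate at the free boundary

**Lemma 9.** *There are $\delta=\delta(N,\Lambda)\in(0,1)$ and $K_1=K_1(W,\mu)$ with the following property. If $r\le R$, $\Omega\cap B_{r/4}\ne\emptyset$ and $|\Omega\cap B_r|\le\delta|B_r|$, then $H(r)\le K_1$.*

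*Proof.* Put $M=\sup_{B_{r/2}}u$. We estimate $M$ from both sides.

For the lower bound we use Caffarelli's nondegeneracy argument [4]. By (8), in $\Omega\cap B_r$ we have
$$\Delta u=\nu*\rho\ge a:=cH(r)-K .$$
Suppose $a>0$, and choose $x_1\in\Omega\cap B_{r/4}$. The function $u-a|x-x_1|^2/(2N)$ is subharmonic in $\Omega\cap B_{r/4}(x_1)$. It is positive at $x_1$ and nonpositive wherever $u=0$. Hence it is positive at some point of $\partial B_{r/4}(x_1)$. It follows that
$$M\ge r^2\,(cH(r)-K).\tag{10}$$
If $a\le0$, this inequality is trivial.

For the upper bound, (7) shows that $u(x)$ is at most its average over $B_t(x)$ plus $Kt^2$. Apply this first with $t=r/2$ and then with $t=r$. Since $u\ge0$ vanishes off $\Omega$,
$$M\le2^N\delta\sup_{B_r}u+Kr^2\le C\delta r^{-N}\int_{B_{2r}}u+Kr^2.\tag{11}$$

Fix a radial probability density $\varphi\in C_c^\infty(B_4)$ that is positive on $\overline{B_2}$, and set $\varphi_t=t^{-N}\varphi(\cdot/t)$. Then $\varphi-\varphi_{1/8}=\Delta\eta$ for a radial function $0\le\eta\in C_c^\infty(B_4)$. Indeed, the radial equation reads
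$$|\partial B_t|\,\eta'(t)=\int_{B_t}\varphi-\int_{B_{8t}}\varphi\le0,$$
and the right side vanishes once $B_t$ contains the support of $\varphi$. By (7) and (9),
$$\int u\,(\varphi_r-\varphi_{r/8})=r^{2-N}\langle\Delta u,\eta_r\rangle\le-r^{2-N}\int\rho\,L\eta_r+Kr^2\le r^2(CH(r)+K).$$
Since $\int u\varphi_{r/8}\le M$, inequality (11) yields
$$M\le C\delta\,\big(M+r^2H(r)\big)+Kr^2 .$$
For small $\delta$, this gives $M\le r^2(2C\delta H(r)+K)$. Comparing with (10), and decreasing $\delta$ if necessary, we obtain $H(r)\le K_1$. ∎

### A growth lemma

The bump-function argument below follows Silvestre [14].

**Lemma 10.** *Let $0<2r\le s\le R$. Suppose that $|v|\le K$ on $\mathbb R^N$, that $v\le0$ a.e. in $B_s$, and that $Lv\le K$ in $\mathcal D'(B_r)$. Put $d=-\operatorname{ess\,sup}_{B_{r/4}}v$. Then*
$$\int_{B_s}|v|\,j_r\le C\,d\,\Psi(r)+C\int_{B_R\setminus B_s}v_+\,j_r+K .$$

*Proof.* Fix $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/4}$. Take $\tau>d$, let $v^h$ be the mollification of $v$ at scale $h$, and put $w=v^h+\tau\eta_r$.

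For small $h$, the function $w$ is positive somewhere in $B_{r/4}$ and nonpositive on $B_{s-h}\setminus B_{r/2}$. So its maximum over $B_{s-h}$ is positive and is attained at some $x\in B_{r/2}$. By (9),
$$K+C\tau\Psi(r)\ge Lw(x)=\int(w(x)-w(y))\,k(x-y)\,dy .$$
The integral converges absolutely because $\nabla w(x)=0$.

On $B_{s-h}$ we have $w(x)-w\ge\max\{0,|v^h|-\tau\}$. By (8), this region contributes at least
$$c\int_{B_{s-h}}|v^h|\,j_r-c\,\tau\Psi(r).$$
Outside $B_{s-h}$ we have $w(x)-w(y)\ge-(v^h)_+(y)$ and $|x-y|\ge|y|/2$. Hence $k(x-y)\le Cj_r(y)\mathbf 1_{B_{3R}}(y)$ there. In particular, the region $|y|\ge R$ contributes at least $-K$. Let $h\to0$ and then $\tau\to d$. ∎

### Iteration

Following the idea of intrinsic scaling of Kassmann and Mimica [11], choose radii $R=s_0>s_1>\cdots$ with
$$\Psi(s_n)=Q^n\Psi(R).$$
The large number $Q=Q(N,\Lambda)$ will be fixed at the end. The constants $c,C$ below do not depend on it.

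Let $a_n$ and $b_n$ be the essential infimum and supremum of $\rho$ on $B_{s_n}$, and put $\omega_n=b_n-a_n$. Fix $n$, and set $s=s_n$ and $r=4s_{n+1}$. For large $Q$, the doubling property of $\Psi$ gives $4r<s$ and
$$\int_{B_s}j_r\ge\int_{B_s}j_{4r}\ge\Psi(4r)-\Psi(s)\ge c\,\Psi(s_{n+1}).\tag{12}$$

**Claim.** *One of the functions $v=\rho-b_n$ and $v=a_n-\rho$ satisfies both $Lv\le K$ in $B_r$ and*
$$\int_{B_s}|v|\,j_r\ge c\,\omega_n\Psi(s_{n+1})-K_1.\tag{13}$$

Suppose first that $\Omega\cap B_r=\emptyset$. Then both functions satisfy $Lv\le K$ in $B_r$. Their absolute values add up to $\omega_n$ on $B_s$, so (12) proves the claim.

Suppose now that $\Omega\cap B_r\neq\emptyset$. Take $v=\rho-b_n$, which satisfies $Lv\le K$. Since $j$ is nonincreasing,
$$j_{4r}\mathbf 1_{B_s}=\int_{[4r,s]}\mathbf 1_{B_t}\,d\pi(t),$$
where $\pi$ is the positive measure $-dj$ plus a point mass $j(s)$ at $s$.

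The set $I=\{t\in[4r,s]:H(t)\le K_1\}$ is either empty or an interval $[t_*,s]$. For $t\in[4r,s]\setminus I$, Lemma 9 and the vanishing of $\rho$ on $\Omega$ give
$$\int_{B_t}|v|\ge\delta b_n|B_t| .$$
For $t\in I$ we use $\int_{B_t}|v|=b_n|B_t|-\mu(B_t)$, together with
$$\int_I\mu(B_t)\,d\pi(t)=\int_{B_s}\rho\,j_{t_*}\le H(t_*)\le K_1 .$$
Integrating against $d\pi(t)$, we get
$$\int_{B_s}|v|\,j_{4r}\ge\delta b_n\int_{B_s}j_{4r}-K_1 .$$
Since $b_n\ge\omega_n$ and $j_r\ge j_{4r}$, (13) follows from (12). The claim is proved.

Apply Lemma 10 to this function $v$. We have $d\le\omega_n-\omega_{n+1}$ and $\Psi(r)\le\Psi(s_{n+1})$. For $i<n$ we have $v_+\le\omega_i$ on $B_{s_i}\setminus B_{s_{i+1}}$, and the integral of $j_r$ over this annulus is at most $\Psi(s_{i+1})$. Using (13) and dividing by $\Psi(s_{n+1})$, we obtain
$$\omega_{n+1}\le(1-c_0)\,\omega_n+C_0\sum_{i<n}Q^{i-n}\omega_i+KQ^{-n},$$
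where $c_0\in(0,1)$ and $C_0$ depend only on $N$ and $\Lambda$.

Put $\theta=1-c_0/2$, and fix $Q$ so large that $Q\theta\ge1+4C_0/c_0$. Induction gives
$$\omega_n\le\max\{\|\rho\|_\infty,\,4K/c_0\}\,\theta^n .$$
With $\gamma=\log(1/\theta)/\log Q$, it follows that
$$\operatorname{ess\,osc}_{B_t(x_0)}\rho\le K\,\Psi(t)^{-\gamma}\qquad(x_0\in S,\ 0<t\le R).$$

Any ball of radius $t$ either misses $S$ or lies in a ball of radius $2t$ centred on $S$. By doubling, the same estimate therefore holds for all small balls. So $\rho$ has a continuous representative, and the inequality $\Phi\le2\Lambda\Psi$ gives the stated modulus. ∎

## 4. Proof of Theorem 4

Here $N\ge3$. Suppose that an equilibrium has a bounded density $\rho$. Put
$$\sigma=N-2-\alpha>0,\qquad U=\sigma\,|x|^{-\alpha-2}*\rho,\qquad V=(\beta+N-2)\,|x|^{\beta-2}*\rho .$$
Since $W_{\alpha,\beta}\in W^{2,1}_{\rm loc}$, we have $\psi\in C^2$ and $\Delta\psi=V-U$. Since $\psi$ is continuous, (6) holds, so $\Delta\psi=0$ a.e. on $S$. Every ball centred on $S$ meets $S$ in positive measure. By continuity,
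$$U=V\qquad\text{on }S.\tag{14}$$

Fix $0<\vartheta<\min\{1,\beta\}$. On bounded sets, the first and second derivatives of $|x|^{\beta-2}$ are $O(|x|^{\vartheta-N})$ and $O(|x|^{\vartheta-N-1})$ respectively. The standard estimate for potentials of bounded functions therefore gives $V\in C^{1,\vartheta}_{\rm loc}$.

We will show that $U$ cannot be locally Lipschitz, and then that it is.

### Step 1. $U$ is not locally Lipschitz

We use an identity of Pohozaev type. Suppose that $P=|x|^a*\rho$ is locally Lipschitz, where $a>-N$. Put
$$J(t)=\int P(tx)\rho(x)\,dx=\iint|tx-y|^a\rho(x)\rho(y)\,dx\,dy .$$
By Rademacher's theorem and dominated convergence, $J'(1)=\int\rho\;x\cdot\nabla P$. By symmetry, $J(t)=t^aJ(1/t)$. Differentiating at $t=1$ gives
$$\int\rho\;x\cdot\nabla P=\frac a2\int\rho P .$$

If $U$ were locally Lipschitz, (14) would give $\nabla U=\nabla V$ a.e. on $S$. Hence
$$-(\alpha+2)\int\rho\,U=(\beta-2)\int\rho\,V .$$
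But $\int\rho\,U=\int\rho\,V>0$ by (14). So $\alpha+\beta=0$, which is false.

If $\sigma>1$, then $U\in C^1$ and we already have a contradiction. From now on assume $0<\sigma\le1$.

### Step 2. An almost monotone average of $\rho$

Take any point of $S$ as the origin. The constants $K$ and $c$ below do not depend on this choice. We have
$$|V(y)-V(0)-\nabla V(0)\cdot y|\le K|y|^{1+\vartheta}(1+|y|)^\beta.\tag{15}$$
Let $G_t(y)=(4\pi t)^{-N/2}e^{-|y|^2/4t}$ be the heat kernel, and define
$$T(t)=\int G_t\,\rho,\qquad p(t)=\int G_t\,(\psi-\psi(0)),\qquad e(t)=\int_0^t\!\!\int G_\tau\,(V-V(0))\,dy\,d\tau .$$
For $0<t\le1$,
$$|e(t)|\le Kt^{(3+\vartheta)/2},\qquad p(t)\ge\int G_t\,|\psi-\psi(0)|-Kt^2.\tag{16}$$
The first bound follows from (15). The second holds because $(\psi-\psi(0))_-$ is bounded and vanishes on $B_\varepsilon$.

Put $b=\sigma/2$. For some constant $c_1>0$,
$$\sigma|x|^{-\alpha-2}=c_1\int_0^\infty\tau^{b-1}G_\tau(x)\,d\tau .$$
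Since $p'(t)=\int G_t\,(V-U)$ and $V(0)=U(0)$, the semigroup property gives
$$p'(t)-e'(t)=c_1\int_0^\infty\tau^{b-1}\big(T(\tau)-T(\tau+t)\big)\,d\tau .$$
Both terms converge, because $T(\tau)\le K\min\{1,\tau^{-N/2}\}$. Integrating from $0$ to $t$ yields
$$p(t)-e(t)=c_1t^b\int_0^\infty q'(\tau/t)\,T(\tau)\,d\tau,\tag{17}$$
where
$$q(\tau)=\frac{(\tau-1)_+^{1+b}-\tau^{1+b}+(1+b)\tau^b}{b(1+b)},\qquad q'(\tau)=\tau^{b-1}-\frac{\tau^b-(\tau-1)_+^b}{b}.$$

The function $\tau_+^{1+b}$ is convex, and strictly convex for $\tau>0$. Hence $q>0$ on $(0,\infty)$. Also $q(\tau)\le K\min\{\tau^b,\tau^{b-1}\}$ and $q'\in L^1(0,\infty)$. So the average
$$F(t)=\int_0^\infty q(\tau/t)\,T(\tau)\,\frac{d\tau}\tau=\int_0^\infty q(\tau)\,T(t\tau)\,\frac{d\tau}\tau$$
is bounded. Keeping only $\tau\in[1,2]$ in the last integral, we get
$$F(t)\ge c\,t^{-N/2}\mu(B_{\sqrt t}).\tag{18}$$
By (17) and Fubini's theorem,
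$$c_1\big(F(t_1)-F(t_2)\big)=\int_{t_1}^{t_2}\frac{p(t)-e(t)}{t^{2+b}}\,dt\qquad(0<t_1<t_2\le1).\tag{19}$$

Since $1+\vartheta>\sigma$, the error terms in (16) are integrable against $t^{-2-b}$ on $(0,1)$. The boundedness of $F$ therefore gives
$$\int_0^1t^{-2-b}\int G_t\,|\psi-\psi(0)|\,dy\,dt<\infty .$$
Restricting to $|y|^2/2\le t\le|y|^2$, we conclude that
$$\int_{B_1}\frac{|\psi(y)-\psi(0)|}{|y|^{N+2+\sigma}}\,dy<\infty.\tag{20}$$

### Step 3. Uniform decay at points with an exterior ball

Suppose in addition that $0$ lies on the boundary of an open ball disjoint from $S$. We first show that $\rho_r:=\rho(r\,\cdot)$ tends to $0$ weakly-$*$ in $L^\infty$ as $r\to0$.

Let $\zeta$ be a Schwartz function with $\hat\zeta\in C_c^\infty(\mathbb R^N\setminus\{0\})$. By the Fourier transform, there are functions $\eta,\tilde\eta$ in the same class with
$$\alpha^{-1}|x|^{-\alpha}*\eta=\zeta,\qquad\Delta\tilde\eta=\eta .$$
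All moments of $\eta$ and $\tilde\eta$ vanish. By scaling,
$$\int\zeta\rho_r=r^{-2-\sigma}\int\eta(y)\,\big(\psi(ry)-\psi(0)\big)\,dy-r^{-\sigma}\int\tilde\eta(y)\,V(ry)\,dy .$$
By (15), the last term is $O(r^{1+\vartheta-\sigma})$, which tends to $0$. The first term on the right is bounded in absolute value by
$$\int\Big|\frac yr\Big|^{N+2+\sigma}\Big|\eta\Big(\frac yr\Big)\Big|\;\frac{|\psi(y)-\psi(0)|}{|y|^{N+2+\sigma}}\,dy .$$
This also tends to $0$. On $B_1$, use (20) and dominated convergence. Outside $B_1$, use the rapid decay of $\eta$ and the polynomial growth of $\psi$.

Thus any weak-$*$ limit point of $\rho_r$ has Fourier transform supported at the origin. It is a bounded polynomial, hence a constant. The exterior ball forces it to vanish on a half-space, so the constant is $0$.

Consequently $T(t)=\int G_1\,\rho_{\sqrt t}\to0$ as $t\to0$. By dominated convergence, $F(0+)=0$. Now let $t_1\to0$ in (19) and use (16). This gives
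$$F(t)\le Kt^{(1+\vartheta-\sigma)/2}\qquad(0<t\le1).$$
By (18),
$$\mu(B_r)\le Kr^{N+1+\vartheta-\sigma}=Kr^{\alpha+3+\vartheta}\qquad(0<r\le1).$$
The constant $K$ does not depend on the radius of the exterior ball, which was used only to identify $F(0+)$. Summing over dyadic annuli, we obtain
$$\int|y-x_0|^{-\alpha-3}\rho(y)\,dy\le K\tag{21}$$
for every $x_0\in S$ that has an exterior ball.

### Step 4. $U$ is locally Lipschitz

Let $x\notin S$, and let $x_0$ be a point of $S$ nearest to $x$. Then $x_0$ has an exterior ball, and $|y-x_0|\le2|y-x|$ for all $y\in S$. By (21),
$$|\nabla U(x)|\le\sigma(\alpha+2)\int|y-x|^{-\alpha-3}\rho(y)\,dy\le K .$$

So the continuous function $U-V$ vanishes on $S$, and its gradient is bounded on bounded subsets of $\mathbb R^N\setminus S$. Integrate along a segment, from each endpoint up to the first point of $S$ if there is one. This shows that $U-V$ is locally Lipschitz. Hence $U$ is locally Lipschitz, contradicting Step 1. ∎

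## References

1. D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.
2. D. Balagué, J. A. Carrillo, T. Laurent, G. Raoul, Dimensionality of local minimizers of the interaction energy, *Arch. Ration. Mech. Anal.* 209 (2013), 1055–1088.
3. T. Bullion-Gauthier, K. Xiao, $L^2$-regularity of minimizers of anisotropic interaction functionals, arXiv:2609.19181.
4. L. A. Caffarelli, The obstacle problem revisited, *J. Fourier Anal. Appl.* 4 (1998), 383–402.
5. D. Carazzato, A. Pratelli, On the existence and boundedness of minimizing measures for a general form of non-local energies, *Math. Ann.* 391 (2025), 4849–4879; arXiv:2205.09412.
6. J. A. Carrillo, M. G. Delgadino, A. Mellet, Regularity of local minimizers of the interaction energy via obstacle problems, *Comm. Math. Phys.* 343 (2016), 747–781.
7. J. A. Carrillo, R. Shu, From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials, *Calc. Var. PDE* 62 (2023), Paper 28.
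8. R. L. Frank, E. H. Lieb, A "liquid-solid" phase transition in a simple model for swarming, based on the "no flat-spots" theorem for subharmonic functions, *Indiana Univ. Math. J.* 67 (2018), 1547–1569.
9. R. L. Frank, J. Mateu, M. G. Mora, L. Rondi, L. Scardia, J. Verdera, Explicit minimisers for anisotropic Riesz energies, *Calc. Var. PDE* 65 (2026), Paper 34.
10. R. L. Frank, R. W. Matzke, Minimizers for an aggregation model with attractive-repulsive interaction, *Arch. Ration. Mech. Anal.* 249 (2025).
11. M. Kassmann, A. Mimica, Intrinsic scaling properties for nonlocal operators, *J. Eur. Math. Soc.* 19 (2017), 983–1011.
12. M. Kimura, P. van Meurs, Regularity of the minimiser of one-dimensional interaction energies, *ESAIM Control Optim. Calc. Var.* 26 (2020), Paper 27.
13. M. G. Mora, L. Rondi, L. Scardia, The equilibrium measure for a nonlocal dislocation energy, *Comm. Pure Appl. Math.* 72 (2019), 136–158.
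14. L. Silvestre, Hölder estimates for solutions of integro-differential equations like the fractional Laplace, *Indiana Univ. Math. J.* 55 (2006), 1155–1174.
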